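\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\En}{\mathcal E}
\newcommand{\Qf}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbf E}
\newcommand{\SLE}{\mathrm{SLE}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Dense self-avoiding paths and radial $\SLE_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain radial $\SLE_8$ as a scaling limit of lattice paths. On the square
lattice with one dislocation, consider non-crossing trails from a boundary point
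to the dislocation, with weight $x$ per edge. For every sufficiently large $x$,
their Loewner driving function converges to Brownian motion of speed $8$. The
same is therefore true of the uniformly chosen simple path on a decorated form of
this lattice. This is the radial conjecture of Rohde and Schramm on uniform
simple paths, with the lattice changed and the starting point fixed.

For $x=\infty$ the paths converge uniformly in their natural time. In
particular, on the ordinary square grid in the disk, a uniformly chosen longest
non-crossing trail from the rightmost point of the real axis to the center
converges to radial $\SLE_8$.
\end{abstract}

\section{Introduction}

A dense polymer is a self-avoiding path that occupies a positive fraction of its
container. In the plane, its scaling limit is expected to be $\SLE_8$. Rohde and
Schramm \cite[Conjecture 9.6]{RS} made two predictions for a uniformly chosen
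simple path in a fine square grid. Between two boundary points it should converge
to chordal $\SLE_8$, and between the boundary and an interior point it should
converge to radial $\SLE_8$. Smirnov \cite{Sm} stated the chordal prediction for
all supercritical fugacities. Duminil-Copin, Kozma and Yadin \cite{DKY} proved
that the supercritical walk is space-filling.

The chordal prediction has a solvable counterpart: Lawler, Schramm and Werner
\cite{LSW} proved that the Peano curve of the uniform spanning tree converges to
chordal $\SLE_8$. As far as we know, the radial prediction has had none. The
obstacle is parity. A Peano curve has a tree on one side and the dual tree on the
other, and these two sides would meet at an interior endpoint. Physicists call
this the odd sector of dense polymers. Saleur \cite{Sa} proposed that it is
described by a $\Z_4$ twist, and its transfer matrix was solved by Pearce,
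Rasmussen and Villani \cite{PRV}.

Here we prove convergence in this sector. Erase the edges of $\Z^2$ on the
positive real axis. Away from the origin the result is again a square lattice,
but a turn around the origin exchanges its two checkerboard colors. We consider
{\bf non-crossing trails} from the boundary of a domain to the origin, with weight
$x$ per edge. For all large $x$ we show that the driving function converges to
Brownian motion of speed $8$, in every bounded simply connected domain
(Theorem~\ref{drive}). For finite $x$ this is an interacting model, for which no
exact solution is known. The theorem includes the {\bf uniform measure on simple
paths} in the graph obtained by replacing each vertex by a small square and each
edge by a fixed large number of parallel edges (Corollary~\ref{simple}).

For $x=\infty$ and smooth domains, we prove uniform convergence of the path,
parametrized by its number of steps, to radial $\SLE_8$ parametrized by area
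(Theorem~\ref{path}). This case is also a statement about longest trails in the
unmodified square grid (Corollary~\ref{longest}).

We do not prove the conjecture of \cite{RS} for simple paths of $\Z^2$ itself, and
for finite $x$ we prove convergence of driving functions only.

The proofs rest on a discrete Cauchy--Riemann operator $K$ acting on functions
that are multiplied by $i$ after a turn around the endpoint. Its determinant
counts Eulerian trails. This extends Kotzig's correspondence between closed
trails and spanning trees \cite{Ko}, and is related to Temperley's bijection
\cite{KPW}. The operator is that of Duffin \cite{Du}, and our basic identity is a
twisted form of the area formula for squared rectangles \cite{BSST}. The inverse
of $K$ gives a martingale, which converges to $e^{t+iW_t/2}$, where $W$ is the
driving function. That forces $\kappa=8$. Identifying a driving function through
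a martingale is the method of \cite{LSW}. For finite $x$ we also use the
birth-and-death dynamics of \cite{FFG}, path coupling \cite{BD}, and correctors
as in \cite{PV}. Area time for the ordinary Peano curve was treated in \cite{HS}.

Section~\ref{defs} contains the definitions. Section~\ref{det} establishes the
determinant formula and the martingale. Section~\ref{skip} shows that, for large
$x$, the unused edges do not change the conformal structure.
Sections~\ref{driving} and~\ref{paths} prove convergence of the driving function
and of the path. Section~\ref{open} lists some questions.

\section{Definitions and background}\label{defs}

\subsection{Trails}

A {\bf trail} is a path that uses no edge twice. A {\bf trail graph} is a finite
connected plane graph $H$ with two leaves $a$ and $o$, where $a$ lies on the
unbounded face and all other vertices have degree $2$ or $4$. Let $V$ be the set
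of vertices of degree $4$. A trail from $a$ to $o$ is {\bf non-crossing} if, at
each vertex that it passes twice, both passages join neighboring edges. Let
$Z(H)$ be the number of such trails that use every edge. We call them
{\bf Eulerian}.

At $v\in V$ there are two {\bf diagonals}, each joining two opposite corners. We
regard them as edges of a graph whose vertices are the faces of $H$. To
{\bf open} a diagonal is to replace $v$ by two disjoint arcs so that these two
corners become joined. A {\bf splitting} $\sigma$ opens one diagonal at each of
some vertices, and produces a graph $H_\sigma$. By Euler's formula, $H$ has $|V|$
bounded faces, and $H_\sigma$ is connected if and only if $\sigma$ contains no
cycle. Thus Eulerian trails are the splittings of all of $V$ that form a spanning
tree of the faces.

\subsection{The model}

Remove from $\delta\Z^2$ the edges on $[0,\infty)$, and forget the resulting
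vertices of degree $2$. Detach any one of the three edges at the origin from the
other two, so that it ends in a leaf $o=0$. Call the result $\Lambda$. In a disk
away from the origin, $\Lambda$ becomes a square lattice after displacements of
size at most $\delta/2$. We use this identification without comment.

A {\bf lattice domain} is a Jordan domain $D_\delta\ni0$ whose boundary consists
of diagonals, drawn between centers of faces, and of one segment that crosses an
edge at its midpoint $a$. The part of $\Lambda$ in $D_\delta$ is a trail graph
$H$. For $x>0$ and $\theta\in[1,2]$, choose a non-crossing trail $\gamma$ from $a$
to $o$ with probability proportional to
\begin{equation}\label{law}
x^{|\gamma|}\,\theta^{\,n(\gamma)} .
\end{equation}
Here $|\gamma|$ is the number of edges, and $n(\gamma)$ is the number of vertices
of $V$ passed exactly once. The basic case is $\theta=1$. For $x=\infty$ we take
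the uniform Eulerian trail. We draw $\gamma$ as a simple curve by rounding its
corners. The details of the drawing, within distance $\delta/10$, play no role.

Let $H^{(M)}$ be obtained from $H$ by replacing every edge by $M$ parallel edges
and every vertex of $V$ by a small $4$-cycle. A simple path can pass such a cycle
once in two ways, or twice, without crossing, in one way. Hence the uniform simple
path from $a$ to $o$ in $H^{(M)}$ is a drawing of \eqref{law} with $x=M$ and
$\theta=2$.

\subsection{Radial $\SLE_8$}

Let $g_t$ map $D_\delta\setminus\gamma[0,t]$ conformally onto the unit disk $\U$,
with $g_t(0)=0$. Parametrize $\gamma$ so that $g_t'(0)=e^tg_0'(0)>0$. The
{\bf driving function} is the continuous real function $W$ with
$g_t(\gamma(t))=e^{iW_t}$. Radial $\SLE_8$ corresponds to
$W_t=W_0+\sqrt8\,B_t$, where $B$ is standard Brownian motion.

We use the following form of Wolff's lemma \cite[\S2.2]{Po}. Let $\Omega$ be
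simply connected and contain a fixed disk about $0$, and let $g:\Omega\to\U$ be
conformal with $g(0)=0$. A connected subset of $\Omega$ of diameter at most $d$,
within distance $d$ of $\partial\Omega$, has an image whose diameter tends to $0$
with $d$, uniformly in $\Omega$. In particular, for bounded $t$, a piece of
$\gamma$ of small diameter changes $t$ and $W$ by uniformly small amounts
\cite[\S2.1]{LSW}.

Let $\eta$ be chordal or radial $\SLE_8$ in a Jordan domain $D$. Almost surely:
\begin{itemize}
\item[(S1)] $\eta$ is continuous on $[0,\infty]$ and fills $\overline D$, and the
domain of $g_t$ is $D\setminus\eta[0,t]$ for all $t$;
\item[(S2)] every nontrivial subarc has positive area, and almost every point is
visited only once.
\end{itemize}
See \cite[\S\S5--7]{RS}, \cite[\S4]{LSW} and \cite{MS}, together with
\cite[Proposition 4.2]{LSW2} for the passage from chordal to radial. For the last
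assertion, note that a point visited twice lies on the boundary of the hull at a
rational time, which has zero area \cite[Corollary 5.3]{RS}.

\section{A determinant}\label{det}

Let $H$ be any trail graph. Prolong the edge at $a$ to infinity, and lift $H$ to
the universal cover of $\C\setminus\{o\}$. All lifted vertices have even degree,
so the lifted faces can be properly colored black and white. Let $\tau$ be the
deck transformation for one counterclockwise turn. It exchanges the colors,
because a small circle about $o$ crosses one edge.

Let $\V$ be the space of functions $F$ on lifted faces that are real on black
faces, imaginary on white faces, zero on the lifts of the unbounded face, and
satisfy
\[
F\circ\tau=iF .
\]
This real vector space has one coordinate for each bounded face, so
$\dim\V=|V|$. For $v\in V$ fix a lift, list its corners $f_1,\dots,f_4$
counterclockwise with $f_1$ black, and define the real numbers
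\[
\alpha_v=F(f_1)-F(f_3),\qquad \beta_v=i\bigl(F(f_2)-F(f_4)\bigr),\qquad
KF(v)=\alpha_v+\beta_v .
\]
Another choice of lift or labels only changes a common sign or exchanges
$\alpha_v$ and $\beta_v$. Put $\En(F)=\sum_v(\alpha_v^2+\beta_v^2)$, and let $f_0$
be the face in which the leaf $o$ lies.

\begin{theorem}\label{count}
For all $F\in\V$,
\begin{equation}\label{energy}
\|KF\|^2=\Qf(F):=\En(F)+2\,|F(f_0)|^2 .
\end{equation}
Moreover $Z(H)=|\det K|>0$, and hence $Z(H)^2=\det\Qf$.
\end{theorem}

\begin{proof}
Computing the signed area of a quadrilateral in two ways gives
\begin{equation}\label{area}
-\alpha_v\beta_v=\sum_{j\in\Z/4}\Im\bigl(\overline{F(f_j)}\,F(f_{j+1})\bigr).
\end{equation}
Each term belongs to an edge leaving $v$, with $f_j$ on its right, and is
invariant under $\tau$. When we sum over $v$, the two ends of an edge cancel. (We
ignore vertices of degree $2$.) The edge leading to $a$ contributes $0$. For the
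edge leading to $o$, the face on the right is the image under $\tau$ of the face
on the left, so the contribution is $-|F(f_0)|^2$. Therefore
\begin{equation}\label{stokes}
\sum_v\alpha_v\beta_v=|F(f_0)|^2 ,
\end{equation}
which is \eqref{energy}.

For positive numbers $p_v,q_v$, let $K(p,q)$ have rows $p_v\alpha_v+q_v\beta_v$.
If $K(p,q)F=0$, then $\alpha_v\beta_v\le0$ for every $v$. By \eqref{stokes} all
these products vanish, so $\alpha_v=\beta_v=0$. Follow a path of lifted edges to a
lift of $a$. The values of $F$ on the black face and on the white face next to the
current edge do not change, so they are zero. Thus $F=0$, and $\det K(p,q)$ never
vanishes for positive $p,q$.

Expand this determinant by rows. There is one monomial for each splitting $\sigma$
of all of $V$. If $\sigma$ is a spanning tree, its coefficient is $\pm1$, as one
sees by removing leaves of the tree. If $\sigma$ contains a cycle, then the rows
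along the cycle are linearly dependent. This is clear if the cycle passes through
the unbounded face. Otherwise it is a simple closed curve disjoint from $H_\sigma$,
with $a$ outside. By parity, $o$ lies in the same component of $H_\sigma$ as $a$,
so $o$ is outside too. The cycle then lifts to a closed curve, and the differences
along it sum to zero.

Each monomial can be made to dominate all others by a choice of positive $p,q$.
Since the determinant has constant sign, all nonzero coefficients are equal. Now
take $p_v=q_v=1$.
\end{proof}

Let $\gamma$ be a uniform Eulerian trail, and let $\sigma_k$ be the splitting made
by its first $k$ passages through vertices. Fix $q:V\to\R$. While $\sigma_k$ avoids
the support of $q$, let $F_k\in\V$ have zero difference along each opened diagonal
and satisfy $KF_k=q$ at all unsplit vertices. Theorem~\ref{count}, applied to
$H_{\sigma_k}$, shows that $F_k$ exists, is unique, and satisfies
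\begin{equation}\label{apriori}
\En(F_k)\le\|q\|^2 .
\end{equation}

\begin{lemma}\label{mart}
The process $F_k$, stopped before $\gamma$ reaches the support of $q$, is a
martingale.
\end{lemma}

\begin{proof}
Let $K_\sigma$ be $K$ with the row of each split vertex replaced by the term
$\alpha_v$ or $\beta_v$ of its opened diagonal. Then $F_k=K_{\sigma_k}^{-1}q$. By
the preceding proof, $\det K_\sigma$ is the number of trails extending $\sigma$,
times a sign that does not depend on $\sigma$.

Suppose the next vertex $v$ is unsplit, and let $\sigma',\sigma''$ be the two
extensions of $\sigma=\sigma_k$ at $v$. Their conditional probabilities are
$\det K_{\sigma'}/\det K_\sigma$ and $\det K_{\sigma''}/\det K_\sigma$. A minor
that omits a row other than $v$ is linear in row $v$. As $q(v)=0$,
\[
\operatorname{adj}(K_\sigma)\,q=\operatorname{adj}(K_{\sigma'})\,q+
\operatorname{adj}(K_{\sigma''})\,q .
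\]
This is the martingale property if both probabilities are positive. If
$\det K_{\sigma'}=0$, then $\sigma'$ contains a cycle. The rows of the split
vertices are then dependent, by the argument above. So every minor that omits an
unsplit row vanishes, and $\operatorname{adj}(K_{\sigma'})\,q=0$, as required.
\end{proof}

\section{The skipped edges}\label{skip}

Let $\gamma$ have law \eqref{law} with $x$ large. Let $S$ be the set of edges that
it skips, and $H_S$ the graph formed by the others. All degrees in $S$ are even.
Given $S$, the trail is a uniform Eulerian trail of $H_S$. The law of $S$ is
proportional to $w(S)Z(S)$, where $Z(S)=Z(H_S)$ is zero if $H_S$ is disconnected.
The weight $w$ is multiplicative over components and satisfies
$w(S)\le(2/x)^{|S|}$.

Surround each skipped edge by all faces of $\Lambda$ within ten steps, where a
step joins two faces with a common vertex. The skipped edges in one component of
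the union of these closed faces form a {\bf cluster} $C$. Filling in that
component gives the {\bf hole} of $C$. The faces that meet the boundary of the
hole form its {\bf ring}. A ring has $O(|C|)$ faces and touches no skipped edge.
Away from the origin, its faces of each color are connected by diagonals at
boundary vertices of the hole. Two holes are disjoint or nested. Outside the
holes, $H_S$ and $H$ have the same faces and colors.

Let $s(v)$ be $1$ plus the largest size of a cluster whose hole or ring contains
$v$. Call a sequence of sets $S$, with $\delta\to0$ and $D_\delta\to D$,
{\bf good} if it has the following properties.

\begin{itemize}
\item[(G1)] $\max s=O(\log^2\delta)$, and for every $p$ there is a $C_p$ such that
$\limsup\delta^2\sum_{v\in Q}s(v)^p\le C_p\operatorname{area}(Q)$ for every square
$Q$.
\item[(G2)] Let $U$ be a disk and $h=z$ or $iz$, or let $U=\{r<|z|<5r\}$ and
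$h=z^{-3/4}$ or $iz^{-3/4}$. Assume that $U$ has rational data and
$\overline U\subset D\setminus\{0\}$. Then there are functions $F_\delta$ on the
faces of $H_S$ over $U$, with $F_\delta\circ\tau=iF_\delta$ in the second case, as
follows. They are real and tend uniformly to $\Re h$ on black faces, they are
imaginary and tend uniformly to $i\Im h$ on white faces, their energy in $U$ is
bounded, and $\sum_{v\in U}(KF_\delta(v))^2\to0$.
\end{itemize}

\begin{proposition}\label{good}
There is an $x_0<\infty$ such that, for $x\in[x_0,\infty]$, every sequence
$\delta\to0$ has a subsequence along which $S$ is a.s.\ good.
\end{proposition}

For $x=\infty$ the set $S$ is empty, and (G2) follows from Taylor's formula. The
general case needs four lemmas.

\begin{lemma}\label{peierls}
If $C$ is a cluster of $S\cup C$, then $Z(S\cup C)\le Z(S)$. Consequently,
distinct $C_1,\dots,C_k$ are all clusters with probability at most
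$\prod_jw(C_j)$.
\end{lemma}

\begin{proof}
Take an Eulerian trail of $H_{S\cup C}$, and split $H_S$ at the vertices that this
trail passes twice, in the same way. Each component of $C$ touches the trail,
because $H$ is connected. So the split graph is connected and has an Eulerian
trail, by Theorem~\ref{count}. The new trail determines the old one.
\end{proof}

The number of possible clusters of size $m$ through a given edge is at most
exponential in $m$. So for large $x$ the sizes have exponential tails, and the
first part of (G1) holds with probability tending to $1$. For the second, let $X$
be the sum of $|C|^{p+2}$ over the clusters whose holes or rings meet $Q$. Let
$\mu=O(\operatorname{area}(Q)/\delta^2)$ be the sum of $w(C)|C|^{p+2}$ over all
possible such clusters. Lemma~\ref{peierls} gives $\E X^k\le(1+o(1))\mu^k$ for
each $k$. Hence $X\le2\mu$ with probability tending to $1$. Thus (G1) holds a.s.\
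along a subsequence.

\subsection{Limits of discrete functions}

Given $F$ on the faces of $H_S$, define $\hat F$ on the faces of $\Lambda$ as
follows. Keep $F$ outside the maximal holes and on their rings. On the remaining
faces of a maximal hole, use the value at one fixed ring face of the same color.
Interpolate the black values of $\hat F$ and the white values separately, and add
the results. This gives a complex function $f$, which depends linearly on $F$. We
call it the {\bf interpolation} of $F$.

\begin{lemma}\label{compact}
Assume (G1). Let $F_\delta$ have bounded energy in a disk $U$ away from $0$. Then
the interpolations are precompact in $L^1_{\rm loc}(U)$ modulo constants. If they
converge to $f$, then $\int_U|\nabla f|^2\le C\liminf\En(F_\delta)$, and
\begin{equation}\label{jac}
-\sum_v\chi(v)\,\alpha_v\beta_v\longrightarrow
\int\chi\,\bigl(|\partial f|^2-|\bar\partial f|^2\bigr)
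\qquad\text{for }\chi\in C_c^\infty(U).
\end{equation}
If also (G2) holds for $U$ and $\sum_{v\in U}(KF_\delta(v))^2\to0$, then $f$ is
holomorphic.
\end{lemma}

\begin{proof}
In a hole, each difference of $\hat F$ is at most the sum of the absolute
differences of $F$ around the ring. H\"older's inequality and (G1) therefore bound
the gradients of the interpolations in $L^{3/2}_{\rm loc}$. This gives compactness
in $L^3_{\rm loc}$ modulo constants. In the same way, for each square $Q$,
\[
\Bigl(\int_Q|\nabla f|\Bigr)^2\le C\operatorname{area}(Q)\,
\liminf\En_{2Q}(F_\delta),
\]
where $\En_{2Q}$ is the energy in the doubled square. Summing over fine partitions
gives the bound on $\int|\nabla f|^2$.

By \eqref{area}, the sum of $\alpha_v\beta_v$ over the interior of a hole depends
only on the values on its ring. It is thus the same for $F$ in $H_S$ and for
$\hat F$ in $\Lambda$. The oscillation of $\chi$ on a hole is
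$O(\delta\log^2\delta)$. So in \eqref{jac} we may replace $F$ by $\hat F$, with an
error tending to $0$.

On the square lattice, $\sum_v\alpha_v(G)\beta_v(G')=0$ whenever $G$ has compact
support. Apply this with $G=\chi\hat F$ and $G'=\hat F$ to move the black
difference from $\hat F$ to $\chi$. The black values converge strongly in $L^3$,
and the white difference quotients converge weakly in $L^{3/2}$. The limit is
therefore $-\int\Re f\,d\chi\wedge d\Im f$, which is the right side of
\eqref{jac}. This is the usual proof that Jacobians are weakly continuous.

For the last assertion, add to $F_\delta$ the real linear combination of the
functions in (G2) that converges to $\lambda z$, where $\lambda\in\C$. Since
$-\alpha\beta\ge-(\alpha+\beta)^2/4$, formula \eqref{jac} gives
$|\partial f+\lambda|\ge|\bar\partial f|$ a.e. This holds for all rational
$\lambda$ at once, so $\bar\partial f=0$.
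\end{proof}

\subsection{Loss of memory}

In this subsection the mesh is $1$. Let $H^1,H^2$ be trail graphs that both
contain the same $L\times L$ box $Q$ of $\Z^2$. Call a cluster {\bf inner} if its
hole and ring lie in $Q$. In both graphs, condition on all other clusters. Let $m$
be the total size of those conditioned clusters whose holes or rings meet $Q$. Let
$d$ be the total size of the inner clusters present in exactly one of the two
configurations.

\begin{lemma}\label{couple}
For large $x$, the two conditional laws can be coupled so that
$\E\,d\le C(L+m)$.
\end{lemma}

\begin{proof}
Let each inner cluster die at rate $1$. Let each possible inner cluster $C$ that is
compatible with $S$ be born at rate
\[
b(C)=w(C)\,Z(S\cup C)/Z(S)\le w(C).
\]
This chain is irreducible and reversible for the conditional law. Run the two
chains with births and deaths matched as far as possible. The drift of $d$ is at
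most $-d+\sum_C|C|\,|b^1(C)-b^2(C)|$. We claim that
\begin{equation}\label{infl}
\sum_C|C|\,|b^1(C)-b^2(C)|\le\varepsilon(x)\,k,\qquad k:=L+m+d,
\end{equation}
where $\varepsilon(x)\to0$ as $x\to\infty$. The mean drift is zero in a stationary
law of the coupled chain, so \eqref{infl} proves the lemma.

Let $X$ consist of the vertices of $Q$ that lie on $\partial Q$, on a conditioned
cluster, or on a cluster present in only one configuration. Then $|X|=O(k)$. The
clusters $C$ whose holes come within distance $30$ of $X$ contribute at most
$\varepsilon(x)k$ to \eqref{infl}, since $b\le w$. Consider any other $C$. It is
compatible with both configurations or with neither, and we may assume the first.
The two graphs agree on its hole and ring.

Let $Y^j$ be the orthogonal projection onto the space of gradients
\[
\bigl((\alpha_v,\beta_v)_v,\ \sqrt2\,F(f_0)\bigr),\qquad F\in\V,
\]
in the $j$th graph, with $F(f_0)$ read as a real coordinate. Call a face common if
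it lies in $Q$ and does not touch $X$. Gradients of functions supported on common
faces form the same subspace in both graphs. They are orthogonal to gradients of
functions supported outside $Q$, and only $O(k)$ faces are of neither kind. Hence,
on diagonals between common faces,
\begin{equation}\label{rank}
Y^1-Y^2=T^1-T^2,\qquad T^j\ge0,\quad\operatorname{tr}T^j=O(k).
\end{equation}

Choose a spanning tree of diagonals for each color of the ring of $C$. Use the
differences along these trees as coordinates for functions on the ring, modulo a
constant for each color. Let $A^j$ be the form obtained by minimizing $\Qf$ with
these differences prescribed. Then $(A^j)^{-1}$ is the submatrix of $Y^j$ indexed
by the chosen diagonals.

Adding $C$ changes only the part of the graph enclosed by the ring. The minimal
energy of that part, with given ring values, is unaffected by adding a constant on
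either color. By Theorem~\ref{count} and the Schur complement formula,
\[
\frac{Z(S^j\cup C)^2}{Z(S^j)^2}=c\,\frac{\det(A^j+R)}{\det A^j},
\]
where $c\ge0$ and the form $R$ depend only on the enclosed part, and so not on
$j$. We may assume $c>0$.

Both $A^j$ and $A^j+R$ are at least the identity, because they include the energy
of the chosen diagonals. Extending ring values by zero gives
$\|A^j\|=O(|C|^2)$. Now use
$A^1-A^2=A^1\bigl((A^2)^{-1}-(A^1)^{-1}\bigr)A^2$, the Lipschitz bound for
$\log\det$ on forms at least the identity, \eqref{rank}, and $b\le w$. We get
\[
|b^1(C)-b^2(C)|\le w(C)\,O(|C|^{8})\sum_{e\text{ in the ring}}
\bigl(T^1(e,e)+T^2(e,e)\bigr).
\]
Summing over $C$ and using \eqref{rank} proves \eqref{infl}.
\end{proof}

Take a bounded function of the clusters of bounded size near a point, and average
its color-preserving translates over $Q$. By Lemma~\ref{couple}, the conditional
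mean of this average is within $O((L+m)/L^2)$ of a number that does not depend on
the graph or the conditioning. Also $\E m=O(L)$, by Lemma~\ref{peierls}. Divide a
much larger box into $L$-boxes. The averages over different $L$-boxes then have
covariance tending to $0$ as $L\to\infty$. It follows that averages over large
boxes converge in probability to constants, uniformly in the surrounding graph.

These constants define a law $\nu$ on skipped sets in $\Z^2$ that is ergodic under
color-preserving translations. Isometries of $\Z^2$ take trail graphs to trail
graphs, so $\nu$ is invariant under all of them. By Lemma~\ref{peierls}, the
convergence of averages extends to functions of all the clusters whose holes come
within a fixed distance, provided they are bounded by a power of $s$. We call such
functions {\bf local}.

\subsection{Holomorphic coordinates}

Let $S$ have law $\nu$. Mark a point in each face of $H_S$ by a
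translation-invariant rule. For $\lambda\in\C$, let $[\lambda z]$ be the function
equal to $\Re(\lambda z)$ on black faces and $i\Im(\lambda z)$ on white faces,
evaluated at the marked points. Stationarity and means refer to color-preserving
translations.

\begin{lemma}\label{corr}
For every $\lambda\in\C$ there are bounded, local, stationary functions $\phi$ on
faces such that $K([\lambda z]+\phi)$ has arbitrarily small mean square, while the
mean energy of $[\lambda z]+\phi$ stays bounded.
\end{lemma}

\begin{proof}
Work in the Hilbert space of stationary square-integrable real functions on the
vertices of degree $4$. Let $\mathcal G_b$ and $\mathcal G_w$ be the closures of
the fields $\alpha(\phi)$ and $\beta(\phi)$, for $\phi$ as in the statement. A
field is orthogonal to $\mathcal G_w$ exactly when its signed sum around each
white face is zero, that is, when it is $\alpha(F)$ for some function $F$ on black
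faces. The same holds with the colors exchanged. Hence
$\mathcal G_b\perp\mathcal G_w$, and the orthogonal complement $\mathcal H$ of
their sum consists of the fields $\alpha(F)=-\beta(F)$ with $KF=0$.

For such an $F$, the gradient of $\hat F$ is stationary and integrable. By the
ergodic theorem, its rescaled interpolations converge modulo constants to a real
linear map $\ell:\C\to\C$. Condition (G1) holds a.s.\ under $\nu$. So \eqref{jac}
shows that $\det\ell$ is the mean of $\alpha(F)^2$, which is positive unless the
field is zero. In particular, $\Re\ell$ determines the field.

The mean gradient of the interpolation is continuous in the Hilbert norm, and it
vanishes on $\mathcal G_b$. Therefore the projection of $\alpha([\lambda z])$ to
$\mathcal H$ has $\Re\ell=\Re(\lambda z)$. It follows that the maps $\ell$ form a
real vector space $\mathcal L$ of dimension $2$.

A translation that exchanges the colors, together with multiplication of $F$ by
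$i$, shows that $i\mathcal L=\mathcal L$. So $\mathcal L=\C\cdot(pz+q\bar z)$ for
some $p,q$. A quarter turn about the center of a face shows that $\mathcal L$ is
invariant under $z\mapsto iz$. This forces $pq=0$. As $\det\ell>0$, we have $q=0$.

Thus the projections of $\alpha([\lambda z])$ and $-\beta([\lambda z])$ to
$\mathcal H$ both have $\ell=\lambda z$, and they are equal. Consequently
$K[\lambda z]\in\mathcal G_b\oplus\mathcal G_w$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{good}]
It remains to check (G2). Let $\phi_1,\phi_i$ be given by Lemma~\ref{corr} for
$\lambda=1,i$, with mean square error at most $\varepsilon$. In a disk, put
\[
F_\delta=[h]+\delta\,(\Re h')\,\phi_1+\delta\,(\Im h')\,\phi_i ,
\]
where $[h]$ is defined like $[\lambda z]$. In an annulus, combine such correction
terms by a smooth partition of unity subordinate to disks. Taylor's formula and
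the convergence of averages of local functions show that, with probability tending
to $1$, the energy is at most $C$ and $\sum_U(KF_\delta)^2\le C\varepsilon$. Let
$\varepsilon\to0$ slowly with $\delta$. There are countably many pairs $(U,h)$, so
a diagonal subsequence completes the proof.
\end{proof}

\section{The driving function}\label{driving}

\begin{theorem}[Driving function]\label{drive}
Let $x\in[x_0,\infty]$ and $\theta\in[1,2]$. Let $D_\delta$ be uniformly bounded
lattice domains that converge to a simply connected domain $D\ni0$ in the
Carath\'eodory sense. Then $W_t-W_0$ converges in law to $\sqrt8\,B_t$, locally
uniformly in $t$.
\end{theorem}

\begin{corollary}\label{simple}
For every fixed integer $M\ge x_0$, the same holds for the uniformly chosen simple
path from $a$ to $o$ in $H^{(M)}$. \qed
\end{corollary}

By Proposition~\ref{good}, we may condition on $S$ and assume that it is good. Fix
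$T$. By Koebe's theorem there is a rational $r>0$ such that
$B(0,6r)\subset D_\delta\setminus\gamma[0,T+1]$ for every possible trail. Let
$\chi$ be smooth, equal to $1$ on $B(0,2r)$ and to $0$ outside $B(0,3r)$.

For $c\in\{1,i\}$, let $G^c$ be given by (G2) for $h=cz^{-3/4}$. Put
$q^c=-K(\chi G^c)$ at vertices with $|v|>3r/2$, and $q^c=0$ elsewhere. By (G1) and
(G2), $\|q^c\|$ is bounded. Let $F_k^c$ be the martingale of Lemma~\ref{mart} in
$H_S$ with source $q^c$. Let $A_k^c$ be the mean over $\{r<|z|<2r\}$ of $z^{-1/4}$
times its interpolation; this product is single-valued. Then
\[
N_k:=\tfrac i2\bigl(A_k^1+iA_k^i\bigr)
\]
is a martingale for as long as $t\le T+1$.

We fix the colors as follows. On the cover, define
$\log w=\log g_t(z)-iW_t$, with the branch for which $\log g_t(z)-\log z$ has a
real limit at $0$. The lifts of the tip cut the lifted boundary into the arcs
$2\pi j<\arg w<2\pi(j+1)$. The faces along each arc have a single color, which does
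not depend on $t$. Indeed, $\partial D_\delta$ consists of diagonals, and each side
of a trail keeps its color. We take the arc $0<\arg w<2\pi$ to be black.

\begin{lemma}\label{obs}
Uniformly over all possible initial segments of $\gamma$ with $t\le T+1$,
\[
N_k=g_0'(0)\,e^{t+iW_t/2}+o(1)\qquad(\delta\to0).
\]
\end{lemma}

\begin{proof}
Take any sequence of initial segments, and let
$\Omega_\delta=D_\delta\setminus\gamma[0,t]$. We may assume that $\Omega_\delta$
converges to a domain $\Omega$ in the Carath\'eodory sense, and that $t$,
$\lambda=g_0'(0)$ and $W_t$ modulo $8\pi$ converge. Write $w_\delta$ and $w$ for
the above coordinate in $\Omega_\delta$ and in $\Omega$.

\emph{Interior.} By \eqref{apriori} and Lemma~\ref{compact}, a subsequence of the
interpolations of $F_k^c$ converges on the cover of $\Omega\setminus\{0\}$. No
constants need be subtracted, because of the relation $f\circ\tau=if$. The limit
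$f$ has finite Dirichlet integral on each sheet.

For $|v|>3r/2$ we have $K(F_k^c+\chi G^c)=0$. On compact subsets of
$\{|z|<2r\}$ we have $\sum(KF_k^c)^2\to0$. By Lemma~\ref{compact},
\[
\Phi:=f+c\chi z^{-3/4}
\]
is holomorphic. Finite energy excludes negative powers from the expansion of $f$ at
$0$. Thus $\Phi=cz^{-3/4}+A^cz^{1/4}+O(|z|^{5/4})$, where $A^c=\lim A_k^c$.

\emph{Boundary.} We claim that $\Re\Phi=0$ on the arc $0<\arg w<2\pi$. Place the
mass $\alpha_v^2+\beta_v^2$ at $w_\delta(v)$, for each unsplit vertex $v$. We may
assume that these measures converge to a finite measure $\mu$ on
$\overline\U$. Let $\xi$ be a point of the arc with $\mu\{\xi\}=0$. Let $z$ be a
point with $w(z)$ on the radius to $\xi$, and let
$d=\operatorname{dist}(z,\partial\Omega)$ be small.

Choose a point of $\partial\Omega_\delta$ nearest to $z$. Around it, take the
concentric squares made of black diagonals that meet $B(z,d/4)$. There are
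$O(d/\delta)$ of them. Reroute each one along the rings of the maximal holes that it
meets. The resulting closed paths still surround the chosen point, so they meet
$\partial\Omega_\delta$. Follow each from $B(z,d/4)$ until it first does so. These
initial pieces, together with $B(z,d/2)$, form a connected subset of
$\Omega_\delta$ of diameter $O(d)$. By Wolff's lemma, its image lies in
$B(\xi,\varepsilon)$, where $\varepsilon\to0$ as $d\to0$. So each piece ends on the
black arc.

A black diagonal can meet the black arc only in two ways. It may reach the center
of a face on $\partial D_\delta$, or it may hit a strand of $\gamma$ that rounds a
corner of the current face. In both cases the current face belongs to the
unbounded face of the split graph, where $F_k^c=0$. Each earlier diagonal is at an
unsplit vertex, or is opened and has zero difference.

Sum the differences along these paths, and average over the starting faces. A
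diagonal at $v$ is counted $O(s(v)^2d/\delta)$ times. By the Cauchy--Schwarz
inequality and (G1), in the limit $\delta\to0$,
\[
\frac1{d^2}\int_{B(z,d/4)}|\Re\Phi|\le
C\,\mu\bigl(\overline{B(\xi,\varepsilon)}\bigr)^{1/2}.
\]
By the mean value property, $\Re\Phi$ has radial limit $0$ at $\xi$. This holds at
all but countably many points of the arc. Since $\Phi$ has finite Dirichlet integral
near the circle, it extends across the arc by reflection, and the claim follows.

\emph{Solution.} Write
\[
\Phi=e^{i\pi/4}\,w^{-3/4}(1-w)^{1/2}\,P(w).
\]
Then $P$ is single-valued and holomorphic in $\U$. The boundary condition says that
$e^{-i\varphi/2}P(e^{i\varphi})$ is imaginary for $0<\varphi<2\pi$. So $P$ extends
to $\C\setminus\{1\}$ by $P(w)=-w\,\overline{P(1/\bar w)}$, with at most linear
growth at infinity.

Finite Dirichlet integral gives $|P(w)|\le C\bigl|1-|w|\bigr|^{-3/4}$ near $w=1$.
Averaging over disks yields $|P(w)|\le C|w-1|^{-3/4}$, so the singularity at $1$ is
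removable. Therefore $P(w)=b-\bar bw$ for some $b\in\C$.

Near $0$ we have $w=\zeta z(1+O(z))$, where $\log\zeta=\log\lambda+t-iW_t$. The
coefficient of $z^{-3/4}$ gives $b=ce^{-i\pi/4}\zeta^{3/4}$. The coefficient of
$z^{1/4}$ is then
\[
A^c=cA'-i\bar c\,\bar\zeta^{3/4}\zeta^{1/4}
   =cA'-i\bar c\,\lambda e^{t+iW_t/2},
\]
where $A'$ does not depend on $c$. Hence
$\frac i2(A^1+iA^i)=\lambda e^{t+iW_t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drive}]
For $t\le T$, let $N(t)$ be the value of $N_k/g_0'(0)$ at the first passage with
capacity at least $t$. By (G1), the piece of $\gamma$ between successive vertices of
degree $4$ in $H_S$ has diameter $o(1)$. So it changes $t$ and $W$ by $o(1)$. Thus
$N$ is a bounded martingale with jumps $o(1)$, and
$N(t)=e^{t+iW_t/2}+o(1)$ uniformly.

For stopping times $t_1\le t_2\le t_1+h$,
\[
\E|N(t_2)-N(t_1)|^2=\E|N(t_2)|^2-\E|N(t_1)|^2\le Ch+o(1).
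\]
By Aldous's criterion \cite{Al}, the processes $N$ are tight. Each limit is a
continuous martingale of modulus $e^t$. Along the same subsequence, $W-W_0$
converges uniformly, since $W/2$ is a continuous argument of $N$ up to $o(1)$.

In the limit, $e^{t+iW_t/2}$ is a continuous martingale. So $W$ is a continuous
semimartingale. Let $V$ be its finite variation part. It\^o's formula gives
\[
dt-\tfrac18\,d\langle W\rangle+\tfrac i2\,dV=0 .
\]
Hence $V$ is constant and $\langle W\rangle_t=8t$. L\'evy's characterization
finishes the proof.
\end{proof}

\section{The path}\label{paths}

In this section $x=\infty$, and $D$ is bounded by a $C^1$ Jordan curve. We assume
that $\partial D_\delta$ is within $O(\delta)$ of $\partial D$, uniformly after
reparametrization, and that the starting points converge to $a\in\partial D$.

\begin{theorem}[Uniform convergence]\label{path}
Let $\gamma$ traverse each edge in time $\delta^2/2$. Then $\gamma$ converges in
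law, uniformly, to radial $\SLE_8$ from $a$ to $0$ in $D$, parametrized by area.
\end{theorem}

We shall compare $\gamma$ locally with the ordinary Peano curve. Fix
$z\in\overline D\setminus\{0,a\}$ and a small $r>0$. Choose a $C^1$ domain $D'$ that
agrees with $D$ near $\overline{B(z,7r)}$, and mark two boundary points of $D'$
outside this disk. Approximate $D'$ in the square lattice so that the resulting
graph $H'$ agrees with $H$ in $B(z,7r)$. It is a trail graph with both leaves on
the unbounded face, and its uniform Eulerian trail is the Peano curve of
\cite{LSW}. By \cite[Theorem 1.3]{LSW}, this curve converges to chordal $\SLE_8$ in
$D'$, uniformly up to reparametrization.

\begin{lemma}\label{local}
Let $U$ be the set of vertices of degree $4$ in $B(z,r)$. The laws of the splitting
of $U$ in $H$ and in $H'$ have mutual densities bounded independently of $\delta$.
\end{lemma}

\begin{proof}
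Work in either graph. Let $O$ be the set of bounded faces not contained in
$B(z,6r)$. Let $\Qf^*$ be $\Qf$ without the terms at $U$. For a splitting $\sigma$
of $U$ without cycles, Theorem~\ref{count} and the Schur complement formula give
\[
Z(H_\sigma)^2=I(\sigma)\det A_\sigma .
\]
Here $I(\sigma)$ is the determinant of $\Qf^*$ on the functions on the faces of
$H_\sigma$ that vanish on $O$. It is the same in $H$ and in $H'$. The form
$A_\sigma(\varphi)$ is the minimum of $\Qf^*$ over the functions on the faces of
$H_\sigma$ that equal $\varphi$ on $O$.

We have $A_-\le A_\sigma\le A_+$, where $A_-$ is the minimum with no constraint at
$U$, and $A_+$ is the minimum with all differences at $U$ equal to zero. It is
enough to prove that $\det A_+\le C\det A_-$. Then in both graphs the probability
of $\sigma$ is comparable to $\sqrt{I(\sigma)}$, normalized to have total mass $1$.

Let $u$ be the minimizer for $A_-(\varphi)$. Near $z$, write it as a real function
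on each color. It is harmonic off $O$ for the graph of diagonals not at $U$. If
$z\in\partial D$, one color contains the unbounded face, where $u=0$.

For each color, $B(z,5r)\setminus B(z,3r)$ contains at least $cr/\delta$ paths of
length $O(r/\delta)$, with bounded overlap, each separating $B(z,3r)$ from $O$ in
the graph of that color. Indeed, take concentric squares of diagonals. If
$z\in\partial D$, keep the parts inside $D_\delta$ and join them by bounded detours
near their two ends. Such detours exist by our assumption on
$\partial D_\delta$.

By the Cauchy--Schwarz inequality, the squared oscillation of $u$ on one of these
paths is at most $CA_-(\varphi)$. Let $m$ be the value of $u$ at a fixed face of the
same color in $B(z,3r)\setminus B(z,2r)$, or $m=0$ for the color containing the
unbounded face. By the maximum principle, each of the linear functionals
$\ell_f(\varphi)=u(f)-m$, for $f$ in or next to $B(z,3r)\setminus B(z,2r)$,
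satisfies $\ell_f^2\le CA_-$.

Let $\chi$ be $1$ on $B(z,2r)$ and $0$ outside $B(z,3r)$, with gradient $O(1/r)$.
Then $u-\chi(u-m)$ is admissible for $A_+$. Minimality of $u$ and summation by
parts give
\[
A_+-A_-\le\Qf^*\bigl(\chi(u-m)\bigr)
=\sum_{ff'}\ell_f\ell_{f'}\bigl(\chi(f)-\chi(f')\bigr)^2
\le C\,\frac{\delta^2}{r^2}\sum_f\ell_f^2 .
\]
The last sum has $O(r^2/\delta^2)$ terms. In particular $A_+\le CA_-$, so $A_-$ is
positive definite. Also $\operatorname{tr}(A_-^{-1}\ell_f^2)\le C$ for each $f$.
Therefore
\[
\log\frac{\det A_+}{\det A_-}\le
\operatorname{tr}\bigl(A_-^{-1}(A_+-A_-)\bigr)\le C . \qedhere
\]
\end{proof}

Say that a subpath {\bf fills} a disk $B\subset D$ if it contains every edge that
meets $B$.

\begin{lemma}\label{fat}
For all $\varepsilon,p>0$ there is a $\rho>0$ such that, for small $\delta$, with
probability at least $1-p$ every subpath of $\gamma$ of diameter at least
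$\varepsilon$ fills a disk of radius $\rho$.
\end{lemma}

\begin{proof}
First consider the Peano curves in $D'$, coupled to converge a.s.\ to $\eta$.
Subpaths of diameter at least $\varepsilon$ have subsequential limits
$\eta[t_1,t_2]$ with $t_1<t_2$. By (S2), some point of $D'$ is visited only once, at
a time in $(t_1,t_2)$. A small disk about that point is at positive distance from
$\eta([0,t_1]\cup[t_2,\infty])$. It is therefore filled by the discrete subpaths
for small $\delta$. This proves the statement for the Peano curve.

Now cover $\overline D\setminus(B(0,\varepsilon/8)\cup B(a,\varepsilon/8))$ by
finitely many disks $B(z,r/2)$, with $r<\varepsilon/4$, to which
Lemma~\ref{local} applies. A subpath of $\gamma$ of diameter at least $\varepsilon$
contains a piece of diameter at least $r/4$ inside one of the disks $B(z,r)$.
Whether all such pieces fill a disk of radius $\rho$ is determined by the splitting
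in $B(z,r)$. Lemma~\ref{local} transfers the estimate from $H'$ to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path}]
Use capacity time first, and write $\gamma_\delta$ for the trail. By
Theorem~\ref{drive}, Lemma~\ref{fat} and Skorokhod's representation, we may pass to
a subsequence and assume the following a.s. The driving functions converge locally
uniformly to that of a radial $\SLE_8$ path $\eta$. For each $\varepsilon$ there is
a $\rho>0$ for which the conclusion of Lemma~\ref{fat} holds for all small
$\delta$. In particular, $D_\delta\setminus\gamma_\delta[0,t]$ converges to
$\Omega_t=D\setminus\eta[0,t]$ in the Carath\'eodory sense, for every $t$.

Let $z\in D\setminus\{0\}$ be first visited by $\eta$ at time $u$. We claim that for
all small $h,h'>0$,
\begin{equation}\label{visit}
\gamma_\delta[u-h,u]\cap B(z,h')\ne\emptyset\qquad\text{for small }\delta .
\end{equation}
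We may assume that $\overline{B(z,h')}\subset\Omega_{u-h}$. Then for small $\delta$
this disk lies in $D_\delta\setminus\gamma_\delta[0,u-h]$. For $u'<u$ close to $u$,
we have $z\in\Omega_{u'}$ and $\operatorname{dist}(z,\partial\Omega_{u'})<h'$.
Carath\'eodory convergence at time $u'$ proves \eqref{visit}.

Suppose that $\gamma_\delta$ does not converge uniformly to $\eta$. Along a
subsequence there are then times $t_\delta\to t\in[0,\infty]$ with
$|\gamma_\delta(t_\delta)-\eta(t)|>2\varepsilon$. First-visit times are dense, since
$\Omega_t$ is strictly decreasing. So by \eqref{visit} there are times
$t_\delta'\to t$ with $\gamma_\delta(t_\delta')\to\eta(t)$.

The subpath between $t_\delta$ and $t_\delta'$ has diameter at least $\varepsilon$.
Along a further subsequence it fills a fixed disk $B$. Choose
$z\in B\setminus\{0,\eta(t)\}$. Its first-visit time differs from $t$. By
\eqref{visit}, $\gamma_\delta$ comes arbitrarily close to $z$ at times bounded away
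from $t$. This is impossible, since no edge is used twice.

Thus $\gamma_\delta\to\eta$ uniformly in capacity time. The edges used by time $t$
lie near $\eta[0,t]$, and all other edges lie near $\eta[t,\infty]$. By (S2), these
two sets intersect in zero area. So $\delta^2/2$ times the number of edges used by
time $t$ tends to the area of $\eta[0,t]$. This area is a continuous, strictly
increasing function of $t$. The time changes therefore converge uniformly, and the
theorem follows.
\end{proof}

\begin{corollary}\label{longest}
Let $G_\delta$ consist of the edges of all black squares of the checkerboard
$\delta\Z^2$ that lie in $\U$. Let $a_\delta$ be its rightmost vertex on the real
axis. A uniformly chosen longest non-crossing trail in $G_\delta$ from $a_\delta$ to
$0$ converges to radial $\SLE_8$ from $1$ to $0$, in the sense of
Theorem~\ref{path}.
\end{corollary}

\begin{proof}
All degrees in $G_\delta$ are even. So the edges skipped by a trail from $a_\delta$
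to $0$ contain a path between these points. The unique shortest such path is the
segment $[0,a_\delta]$. Removing it, and specifying which of the three remaining
edges at $0$ comes last, leaves the trail graph of a lattice domain approximating
$\U$. This graph has Eulerian trails by Theorem~\ref{count}. So the longest trails
are exactly the Eulerian trails of these three graphs, and Theorem~\ref{path}
applies to each.
\end{proof}

\section{Remarks and open problems}\label{open}

We used the size of $x$ twice: to keep the holes small, and to obtain a single
symmetric law $\nu$. The second use is essential to our argument. Without the
symmetries of $\nu$, Lemma~\ref{corr} gives only some two-dimensional space of real
linear maps, and there is no reason for them to be conformal. We have no substitute
for Lemma~\ref{couple} that applies to uniform simple paths of $\Z^2$.

\begin{problem}
Remove the dislocation from Theorem~\ref{drive} when $x$ is finite.
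\end{problem}

On the ordinary grid, the skipped edges contain a random path from $a$ to $0$, which
plays the part of the erased half-line. One would have to show that $\gamma$ crosses
this path freely.

\begin{problem}
Prove Lemma~\ref{fat} for finite $x\ge x_0$.
\end{problem}

The proof of Theorem~\ref{path} would then give uniform convergence of the paths in
capacity time for these values of $x$.

\begin{problem}
If the starting point is summed over the boundary, what is its limiting
distribution?
\end{problem}

\end{document}
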